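# Stable ranges for the homology of marked graph complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedah and Ward proved that the chain groups of the marked graph complexes of excess $m$ are representation stable, sharply at $\lceil 3m/2\rceil$. We prove that the homology is representation stable in every degree $i$, and that it stabilizes by $\frac32(3i-2m)+17$. This bound is optimal up to an additive constant, except possibly in five degrees for each genus and excess. In the top degree we find the exact range. We also prove that the homology vanishes for $3i<2m-5$.

## 1. Introduction

We work over $\mathbb Q$. Let $B(g,n,r)$ be the Payne–Willwacher complex [PW] of genus $g$ graphs with $n$ legs and at least $r$ marked flags at a distinguished vertex, graded as in [FW]. Fix $g\ge1$ and $\ell\in\mathbb Z$ with excess
$$m=3(g-1)+2\ell\ge0 .$$
The complex $B(g,n,n-\ell)$ lies in degrees $0\le i\le m$. Adding a marked leg makes
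$$H_i(n)=H_i(B(g,n,n-\ell))\otimes\mathrm{sgn}_n,\qquad n\ge1,$$
a consistent sequence of $S_n$-representations.

Following [CF], such a sequence is *representation stable at $N$* if the following hold for $n\ge N$: the map from the $n$-th term to the next is injective, its image generates, and the multiplicity of each irreducible $V_{(n-|\lambda|,\lambda)}$ is independent of $n$. This multiplicity is taken to be zero when $(n-|\lambda|,\lambda)$ is not a partition. Let $N_i$ be the least $N\ge1$ at which $H_i(n)$ is representation stable.

### Previous results

Fedah and Ward [FW, Theorem 1.1] proved that the sign-twisted *chain groups* stabilize sharply at $\lceil3m/2\rceil$. On homology they proved stability or vanishing for certain extremal multiplicities [FW, Corollary 1.2, Theorem 1.3]. For $g=1$ they identified the homology with Whitehouse modules, recovering the sharp bound of Hersh and Reiner [HR].

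For $r=11$, the homology is computed in excess at most $4$ in [PW, Bu]. Canning, Larson, Payne and Willwacher [CLPW] study related complexes in low degrees and genera. Carter and Ward [CW] decompose $B(2,n,r)$ into complexes of trees. To my knowledge, [FW] remains the best stability result in arbitrary genus.

### New results

**Theorem 1.** *For $0\le i\le m$, put $c=m-i$ and $\varphi=3i-2m=m-3c$.*

1. *The sequence $H_i(n)$ is representation stable, with $N_i\le\lceil3i/2\rceil+1$. If $m\ge1$, then $N_m=\lceil3m/2\rceil$, and $N_i<N_m$ for all $i<m$.*
2. *If $\varphi<-5$ or $c>g$, then $H_i(B(g,n,n-\ell))=0$ whenever $(g,n)\neq(1,0)$.*
3. *If $\varphi\ge-5$, then $N_i\le\frac32\varphi+17$.*
4. *Let $\nu=0$ if $c=0$, let $\nu=1$ if $c$ is odd, and let $\nu=2$ otherwise. If $\varphi\ge4\nu$ and $c\le g-1-2\nu$, then $H_i(n)\neq0$ for all large $n$, and $N_i\ge\lceil\frac32\varphi\rceil-6\nu$.*

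*In particular, whenever $\varphi\ge-5$ and $c\le g-5$,*
$$\tfrac32m-\tfrac92c-12\ \le\ N_{m-c}\ \le\ \tfrac32m-\tfrac92c+17 .$$

Thus the bound of [FW] is attained on homology only in the top degree. Below the top degree, the stable range drops at the optimal rate of $9/2$ per degree. Parts 2–4 are the main content. I do not determine the exact additive constant for $i<m$.

There is a consequence for moduli spaces of curves. By [PW, Proposition 1.7],
$$\mathrm{gr}_{11}H^k_c(\mathcal M_{g,n})\cong H_{k+n-22}(B(g,n,11))^*\otimes H^{11}(\overline{\mathcal M}_{1,11}).$$
Here $\varphi=3k-6g-n-16$, so part 2 gives the following.

**Corollary 2.** *For $g\ge 1$, $\mathrm{gr}_{11}H^k_c(\mathcal M_{g,n})=0$ if $k<2g+(n+11)/3$.*

For $n\le8$ this is stronger than the vanishing given by the virtual cohomological dimension. It is sharp for $n=0$, since $\mathrm{gr}_{11}H_c^{22}(\mathcal M_9)\ne0$ [PW].

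### Method

We assemble all the complexes into one free graded-commutative algebra. A stable range then follows from a linear inequality between gradings on the homology of a quotient algebra. Known vanishing for hairy graph homology gives this inequality on all generators except certain families of trees. We show that each family either cancels or generates a free Lie algebra, and so contributes only a bounded error.

## 2. The algebra of marked graphs

A *marked graph* is a connected graph with legs, a distinguished vertex $*$, and a set $D$ of marked flags at $*$. The other vertices are at least trivalent and carry no loops. No loop has both flags marked.

The complex $B(g,n,r)$ is spanned by marked graphs with first Betti number $g-1$, with $n$ labelled legs, and with $|D|\ge r$. A graph with edge set $E$ has degree $|E|+n-|D|$ and is oriented by an ordering of $E\sqcup D$. Graphs with an orientation-reversing automorphism are zero.

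The differential is $\partial=d+b$.

- The map $d$ sums over contractions of non-loop edges, deleting the edge from the front of the orientation. If the edge carried a mark, one sums over all ways of moving the mark to a flag newly incident to $*$. Inadmissible terms are zero.
- The map $b$ sums over ways of marking an unmarked flag at $*$, placing the mark at the front of the orientation.

Rescaling graphs by $(-1)^{\binom{|E|}2}$ converts these signs to those of [FW].

Let $V=\mathbb Q^\infty$ and
$$X=\bigoplus_{g\ge1,\ n\ge0}\big(B(g,n,0)\otimes\mathrm{sgn}_n\big)\otimes_{S_n}V^{\otimes n}.$$
Thus legs are coloured by positive integers, and edges, marks and legs are all odd. Gluing at $*$ makes $X$ a graded-commutative algebra on which $d$ and $b$ are derivations.

### Components

As in [PW], delete $*$ and label the resulting loose ends $\omega$ if marked and $\epsilon$ if unmarked. A graph then falls into connected *components*, and $X$ is the free graded-commutative algebra on the span of the components.

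The *hairs* of a component are its $\epsilon$-ends, its $\omega$-ends and its legs. An $\omega$-hair consists of an edge and a mark, so it is even. The other hairs are odd.

The components without vertices are the *struts*
$$x_v=(\omega,v),\qquad y_v=(\epsilon,v),\qquad t=(\epsilon,\omega),\qquad z=(\epsilon,\epsilon),$$
where $v$ is a colour. They have degrees $0,1,0,1$. We also need the tripods
$$\theta=(\omega,\omega,\omega),\quad p_v=(\omega,\omega,v),\quad q_{vv'}=(\omega,v,v')=-q_{v'v},\quad \sigma=(\epsilon,\omega,\omega),$$
of degrees $0,1,2,1$.

### Gradings

For a marked graph, let $\beta$ be its first Betti number. Let $w$, $a$, $k$ and $k_1$ count its marks, its unmarked flags at $*$, its legs, and its legs of colour $1$. Define additive gradings
$$M=3\beta+2(k-w),\qquad C=M-\deg,\qquad \Phi=3\deg-2M,\qquad \Psi=3\Phi-2(k+k_1).$$

A *multidegree* records $\deg$, $\beta$, $w$ and the number of legs of each colour. Each multidegree of $X$ is finite-dimensional. We write $A\preceq A'$ if $\dim A\le\dim A'$ in each multidegree, omitting $w$ when the differential involves $b$. All filtrations below are finite once $\beta$ and the leg colours are fixed. Hence $H(A)\preceq H(\operatorname{gr}A)$.

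### Two complexes of free modules

Let $S=\mathbb Q[x_1,x_2,\dots]=\operatorname{Sym}V$. Under Schur–Weyl duality, a polynomial $GL(V)$-representation with an equivariant $S$-module structure gives a consistent sequence; see [SS].

In the part $\beta=g-1$ of $X$, let $\mathcal B$ be the subcomplex where $M\le m$. Let $\mathcal Q$ be the quotient, spanned by the graphs with $M\ge m+2$. Then $\mathcal B$ corresponds to the sequence $B(g,n,n-\ell)\otimes\mathrm{sgn}_n$. Multiplication by the $x_v$ corresponds to adding a marked leg, up to a sign depending only on $n$.

Both complexes are free over $S$ on graphs without marked legs. Such graphs satisfy $k\le\deg$. So in each degree the generators form a finite sum of Schur modules $\mathbb S_\mu V$.

If $(g,n)\ne(1,0)$, the set $F$ of flags at $*$ is nonempty. For each underlying graph, $b$ is induced on coinvariants by wedging with $\sum_{f\in F}f$ in $\Lambda(\mathbb Q^F)$, which is acyclic. (Doubly marked loops vanish in these coinvariants.) Filtering by $|E|$ shows that $B(g,n,0)$ is acyclic. Hence the connecting map gives an isomorphism
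$$H_i(\mathcal B)\cong H_{i+1}(\mathcal Q)\qquad\text{away from }(g,n)=(1,0),\tag{1}$$
compatible with the actions of $S$ and $GL(V)$.

For a complex $K$ of $S$-modules, write $\overline K=K/(x_1,x_2,\dots)K$. Let $Y$ be the algebra $\overline X$ **with differential $d$ only**. Filtering by $w$ gives
$$H(\overline{\mathcal B})\preceq H(Y)_{\beta=g-1,\ M\le m},\qquad H(\overline{\mathcal Q})\preceq H(Y)_{\beta=g-1,\ M\ge m+2}.\tag{2}$$

## 3. A stability criterion

The following is a variant of the monotonicity and stability-degree arguments of [Ch, CEF].

**Lemma 3.** *Let $K$ be a bounded below complex of equivariant $S$-modules with $K_i\cong S\otimes\overline K_i$, where each $\overline K_i$ is a finite sum of Schur modules. Put*
$$\rho_i(K)=\max\{|\mu|+\mu_1:\ \mathbb S_\mu V\subset H_i(\overline K)\},\qquad \max\varnothing=-\infty .$$
*Then $H_i(K)$ is representation stable at every $N\ge\max(1,\rho_i,\rho_{i+1}-1)$. If $H_i(\overline K)=0$, then $H_i(K)=0$.*

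*Proof.* Polynomial representations are semisimple, so we may split off contractible summands and assume that $K$ is minimal. This means that $K_i=S\otimes H_i(\overline K)$ and the differential vanishes modulo $(x_1,x_2,\dots)$. The last assertion follows.

For an equivariant $S$-module $A$, let $A^\lambda_n$ be its space of highest weight vectors of weight $(n-|\lambda|,\lambda)$. Then $A\mapsto A^\lambda=\bigoplus_nA_n^\lambda$ is an exact functor to graded $\mathbb Q[x_1]$-modules.

By Pieri's rule, $(S\otimes\mathbb S_\mu V)^\lambda_n$ has dimension one if $\mu/\lambda$ is a horizontal strip and $n\ge|\lambda|+\mu_1$. Otherwise it is zero. Since $x_1$ acts injectively, $(S\otimes\mathbb S_\mu V)^\lambda$ is either zero or free on one generator of degree $|\lambda|+\mu_1$.

Thus $K^\lambda$ is a complex of graded free $\mathbb Q[x_1]$-modules. Its degree $i$ cycles form a direct summand of $K_i^\lambda$, so they are free on generators of degree at most $\rho_i$.

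By minimality, a summand $S\otimes\mathbb S_\mu V$ of $K_{i+1}$ maps into summands indexed by partitions of size less than $|\mu|$. It can therefore contribute boundaries to $K_i^\lambda$ only if $|\lambda|<|\mu|$. So the boundaries are free on generators of degree at most $\rho_{i+1}-1$.

It follows that $x_1:H_i(K)^\lambda_n\to H_i(K)^\lambda_{n+1}$ is bijective for all $\lambda$ and all $n\ge N$. This gives constancy of multiplicities, and surjectivity gives generation. Finally, a nonzero kernel of the stabilization map would be an $S_n$-subrepresentation, and would yield a highest weight vector killed by $x_1$. ∎

## 4. Hairy graph homology and a first bound

Write $d=d_0+d_1+\cdots$, where the subscript records the increase in $a$. The map $d_0$ contracts internal edges of components. The map $d_1$ contracts edges joining $*$ to a trivalent vertex.

Let $G_{h,s}$ be the contraction complex of connected, loop-free, at least trivalent graphs with first Betti number $h$ and $s$ labelled hairs. It is oriented by orderings of internal edges and graded by their number $j$. Its top cohomology is the span of trivalent graphs modulo the IHX relation: the three expansions of a four-valent vertex sum to zero. We use four known facts.

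**(H1)** The cohomology of $G_{0,s}$ is concentrated in the top degree $j=s-3$. After twisting by the sign representation on hairs, it is the cyclic Lie operad. Grafting corresponds to operadic composition, up to signs depending only on the sets of hairs and the hairs grafted [GiK, GeK].

**(H2)** For $h,s\ge1$, we have $H_j(G_{h,s})=0$ if $j<2h-2+s$. Indeed, $H_j(G_{h,s})=\widetilde H_{j-1}(\Delta_{h,s})$ by [CGP2, Theorem 1.1(2)], where $\Delta_{h,s}$ is the tropical moduli space. The vanishing is [CGP2, Theorem 1.6].

**(H3)** For $s\ge3$, the $(s-1)!/2$ polygons with one hair at each vertex form a basis of $H^s(G_{1,s})$. They span by IHX, and the dimension is given by [CGP2, Theorem 1.2].

**(H4)** For odd $h\ge3$, the wheel $W_h$ with $h$ spokes is a nonzero class in $H_{2h}(G_{h,0})$ [Wi]; see also [CGP1, §2].

Let $\mathcal H$ be the $d_0$-homology of the span of the components other than the $x_v$. Apart from struts, it is obtained from the groups $H(G_{h,s})$ by colouring hairs and taking sign-twisted coinvariants. Filtering by $a$ gives
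$$H(Y)\preceq\operatorname{Sym}\mathcal H.\tag{3}$$

For a component put $s=a+w+k$, and assign $h=0$ and $j=-1$ to struts. Then
$$\deg=j+a+k,\qquad \beta=h+a+w-1.$$
For a nonzero homogeneous class of $\mathcal H$, write $j=2h-3+s+\eta$. By (H1) and (H2), $\eta=0$ if $h=0$, and $1\le\eta\le h$ otherwise. Substitution gives
$$\begin{aligned}
C&=a+h-\eta\ge0, & \beta-C&=w-1+\eta,\\
\Phi&=3\eta-3+w+2k,\qquad & \Psi&=9\eta-9+3w+4k-2k_1.
\end{aligned}\tag{4}$$

### The upper bounds in Theorem 1(1)

On $\mathcal H$, consider
$$\chi=3\deg-2(k+k_1)=3(j+a)+k-2k_1 .$$
If $j+a\ge1$, then $k\le s-1\le j+2\le3(j+a)$, so $\chi\ge0$. The remaining generators are $y_v,t,\theta,p_v,q_{vv'}$. Since $q_{11}=0$, only $y_1$ and $p_1$ have negative $\chi$. Both have $\chi=-1$ and are odd. Hence $\chi\ge-2$ on $\operatorname{Sym}\mathcal H$.

A copy of $\mathbb S_\mu V$ contains a vector with $k+k_1=|\mu|+\mu_1$. By (2) and (3),
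$$\rho_i(\mathcal B)\le\lfloor(3i+2)/2\rfloor .$$

Since $C\ge0$, nothing occurs above degree $m$. In degree $m$ every factor has $C=0$, which excludes $y_1$. Thus
$$\rho_m(\mathcal B)\le\lfloor(3m+1)/2\rfloor=\lceil3m/2\rceil.$$

Lemma 3 now gives $N_i\le\lceil3i/2\rceil+1$. For $m\ge1$ it also gives $N_m\le\lceil3m/2\rceil$, and $N_i\le\lceil3m/2\rceil-1$ for $i<m$. The lower bound for $N_m$ is the case $c=0$ of part 4, proved in Section 7.

## 5. Two lemmas on trees

Call $(w,k)$ the *type* of a component. By (4), a class of $\mathcal H$ with $w\ge1$ and $\Psi<0$ is a tree class of type
$$(1,0),\quad(2,0),\quad(1,1),\quad(2,1)\quad\text{or}\quad(1,2).\tag{5}$$
The number of $\epsilon$-hairs is unrestricted, so there are infinitely many such classes. This section controls them.

We work dually, pairing graphs by the signed count of isomorphisms. As in [PW, §3], the transpose of $d_1$ is $\sum J_{\xi\xi'}$, summed over unordered pairs of flags at $*$ that are not both marked. The operation $J_{\xi\xi'}$ joins these two hairs at a new trivalent vertex with a new hair. The new edge comes first in the orientation and inherits the mark, if there is one.

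### Trees without legs

By (H1), a tree rooted at one hair represents a Lie polynomial in its other hairs. The sign twist makes $\epsilon$ an ordinary even letter. So the only tree class of type $(1,0)$ is $t$.

The tree classes of type $(2,0)$ are spanned by the trees $T_a$, $a\ge1$. Here $T_a$ is a path between two $\omega$-hairs $\omega_1,\omega_2$, carrying $\epsilon$-hairs $\alpha_1,\dots,\alpha_a$ in order. Reflection acts on $T_a$ by $(-1)^{a-1}$, so only odd $a$ occur. We have $T_1=\sigma$.

**Lemma 4.** *For odd $a\ge3$, the sum $\sum J_{\xi\xi'}T_a$ is nonzero modulo IHX.*

*Proof.* Fix an $\epsilon$-hair $\alpha$, attached at a vertex $v$. For each vertex $v'\ne v$, attach the free end of $\alpha$ to $v'$ and take the IHX relation there. Add these relations.

Each internal edge not incident to $v$ contributes twice, with opposite signs. Each hair $\xi$ not incident to $v$ contributes $-J_{\alpha\xi}T_a$. Attaching $\alpha$ to an edge or hair incident to $v$ creates parallel internal edges and gives zero. Therefore $\sum_{\xi\ne\alpha}J_{\alpha\xi}T_a\equiv0$.

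Summing over $\alpha$ gives $2\Sigma_{\epsilon\epsilon}+\Sigma_{\epsilon\omega}\equiv0$, where the subscripts record the kinds of hairs joined. Using the reflection of $T_a$, we get
$$\sum J_{\xi\xi'}T_a=\Sigma_{\epsilon\epsilon}+\Sigma_{\epsilon\omega}\equiv\tfrac12\Sigma_{\epsilon\omega}=\sum_{j=1}^a\Gamma_j,\qquad \Gamma_j=J_{\alpha_j\omega_1}T_a .$$

We have $\Gamma_1=0$, because it has parallel edges. The graph $\Gamma_a$ is the polygon with two adjacent $\omega$-hairs and $a-1$ $\epsilon$-hairs. Its only nontrivial automorphism exchanges $(a-1)/2$ pairs of polygon edges and $(a-1)/2$ pairs of $\epsilon$-hairs, and so is even. By (H3), $\Gamma_a$ is a member of the polygon basis.

For $2\le j<a$, apply IHX to the $j$-th internal edge of the original path in $\Gamma_j$. This gives
$$\Gamma_j-\Gamma_{j+1}+\Gamma'\equiv0,$$
where the minus sign comes from exchanging the edges $\alpha_j$ and $\alpha_{j+1}$. In $\Gamma'$, both neighbours on the cycle of the vertex carrying $\omega_1$ carry $\epsilon$-hairs. This remains true when IHX is used to expand $\Gamma'$ into polygons. So $\Gamma_a$ has coefficient zero in $\Gamma'$.

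Hence $\Gamma_a$ has coefficient $a-1\ne0$ in $\sum_j\Gamma_j$. ∎

### Trees with legs

On $\operatorname{Sym}\mathcal H$, the map $d_1$ induces a differential with two parts. The linear part lowers the sum of the Betti numbers $h$ of the components. The quadratic part preserves this sum, and therefore squares to zero. It makes $\operatorname{Sym}\mathcal H$ the Chevalley–Eilenberg cochain algebra of a graded Lie algebra $\mathfrak h$, the shifted graded dual of $\mathcal H$. The bracket sums the joins $J_{\xi\xi'}$ with one hair from each argument.

**Lemma 5.** *Fix one of the types $(1,1)$, $(2,1)$, $(1,2)$. Let $G\subset\mathfrak h$ be spanned by the tree classes of that type with at least one $\epsilon$-hair. Then $G$ freely generates a graded Lie subalgebra of $\mathfrak h$.*

*Proof.* **Labels.** The constructions above work verbatim when all marks and legs carry distinct labels. We recover the map $\mathrm{FreeLie}(G)\to\mathfrak h$ from its labelled version by colouring legs and taking coinvariants. This is an exact operation, so it suffices to prove injectivity with labels.

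For types $(1,1)$ and $(2,1)$, call the leg labels *special* and the mark labels *ordinary*. For type $(1,2)$, do the opposite. Each generator then has one special label and $e$ ordinary labels, for a fixed $e\in\{1,2\}$.

**Words.** Root a trivalent tree at a hair $\xi$, and expand the resulting Lie polynomial $F$ in associative words. The expression $\xi F$, read cyclically, does not depend on the root. This identifies tree classes with certain combinations of cyclic words.

Let $\partial_\xi$ cut a cyclic word at each occurrence of $\xi$ and delete that occurrence. By (H1),
$$[f,f']=\sum\pm\,\zeta\,(\partial_\xi f\;\partial_{\xi'}f'-\partial_{\xi'}f'\;\partial_\xi f).\tag{6}$$
Here $(\xi,\xi',\zeta)$ runs over $(\epsilon,\epsilon,\epsilon)$, $(\epsilon,\omega,\omega)$ and $(\omega,\epsilon,\omega)$, with $\omega$ any mark label. By equivariance, the signs do not depend on which $\epsilon$-hair is used. Their values will not matter.

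Let $\mathbf s$ be an ordering of the special labels of $f$. Write $f_{\mathbf s}\,\mathbf s$ for the sum of the terms of $f$ in which these labels are consecutive, in the order $\mathbf s$. Thus $f_{\mathbf s}$ is a noncommutative polynomial in $\epsilon$ and the ordinary labels. Order words lexicographically, with $\epsilon$ the smallest letter.

For a generator $\gamma$ with special label $\tau$, the polynomial $\gamma_\tau$ is its Lie polynomial rooted at $\tau$. The smallest word of a nonzero homogeneous Lie polynomial is a Lyndon word [Re, §5.1]. So the smallest word of $\gamma_\tau$ begins with $\epsilon$ and ends with an ordinary label. For each set of labels, choose a homogeneous basis of the generators with distinct smallest words.

**Bracketing with a generator.** Let $f$ be an iterated bracket of basis generators, and let $\gamma$ be another basis generator, with special label $\tau$. Both $f$ and $\gamma$ contain special and ordinary labels. So a word in (6) can have consecutive special labels only if the contributing word of $f$ does, say in the order $\mathbf s$. The resulting order is $\tau\mathbf s$ or $\mathbf s\tau$.

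Given words $U\mathbf s$ of $f$ and $U'\tau$ of $\gamma$, only three joins can produce the order $\tau\mathbf s$:

1. the last letter of $U$ with the first letter of $U'$;
2. the last letter of $U$ with $\tau$;
3. the first letter of $\mathbf s$ with the first letter of $U'$.

Each of these, when allowed in (6), produces $\pm(U*U')\tau\mathbf s$. Here $U*U'$ is $UU'$ with one $\epsilon$ deleted at the junction.

Suppose $U'$ begins with $\epsilon$. If legs are special, exactly join 1 is allowed. If marks are special, join 3 is allowed, and joins 1 and 2 are both allowed or both forbidden, according to whether $U$ ends in $\epsilon$. The resulting coefficient is therefore a sum of one or three signs, and is nonzero.

All words $U$ of $f_{\mathbf s}$ have the same letters, as do all words $U'$ of $\gamma_\tau$. The passage from $UU'$ to $U*U'$ shortens the run of $\epsilon$'s following a fixed number of ordinary letters. It thus preserves strict lexicographic order. Consequently
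$$\min\,[f,\gamma]_{\tau\mathbf s}=(\min f_{\mathbf s})*(\min\gamma_\tau),\tag{7}$$
where $\min$ denotes the smallest word occurring.

**Independence.** Fix a set of labels and one special label $\tau_1$ in it. On this set, the free Lie algebra is spanned by the brackets
$$L=[\cdots[[\gamma_1,\gamma_2],\gamma_3],\dots,\gamma_p]$$
of basis generators in which $\gamma_1$ contains $\tau_1$. Let $\gamma_j$ have special label $\tau_j$ and smallest word $U_j$.

Among the orderings $\mathbf s$ ending in $\tau_1$, only $\mathbf s=\tau_p\cdots\tau_1$ has $L_{\mathbf s}\ne0$. By (7), the smallest word of this $L_{\mathbf s}$ is $U_1*\cdots*U_p$. Cutting this word after every $e$-th ordinary letter and restoring the deleted $\epsilon$'s recovers all the $U_j$. Together with $\mathbf s$, it therefore determines all the $\gamma_j$. So the images of these brackets are linearly independent. ∎

## 6. The main estimate

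**Proposition 6.** *Every nonzero homogeneous class of $H(Y)$ satisfies*
$$\beta-C\ge-2,\qquad\Phi\ge-6,\qquad\Psi\ge-30 .$$

We use two standard filtrations. The second is the Hochschild–Serre filtration for a Lie subalgebra. Let $A=\operatorname{Sym}(P'\oplus P'')$ be one of the differential algebras below. The weight $\beta+k$ is positive on generators and is preserved by the differential.

**(F1)** If $\operatorname{Sym}P'$ is a subcomplex, then
$$H(A)\preceq H(\operatorname{Sym}P')\otimes H(A/(P')).$$
To see this, filter by the total weight of the factors in $P'$.

**(F2)** If the differential is quadratic and preserves the ideal $(P'')$, then
$$H(A)\preceq H(A/(P''))\otimes\operatorname{Sym}P''.$$
To see this, filter first by the number of factors in $P''$ and then by their total weight.

*Proof of Proposition 6.* **Step 1: separating the types.** Let $Y_0$ be the subalgebra of graphs without marks. Apply (F1) to it.

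Filter the quotient algebra by the sum, over components, of the Euclidean length of the type $(w,k)$. A contraction replaces a component by components whose types add up to its type. So the sum of lengths cannot decrease, and it is unchanged exactly when all these types lie on one ray. Hence
$$H(Y)\preceq H(Y_0)\otimes\bigotimes_RH(Y_R).\tag{8}$$
Here $R$ ranges over rational rays with $w>0$. The algebra $Y_R$ is free on the components with type in $R$, excluding the $x_v$. Its differential keeps the terms of $d$ that involve only such components.

We prove the following lower bounds. The columns sum to the asserted constants.

| Factor | $\beta-C$ | $\Phi$ | $\Psi$ |
|---|---:|---:|---:|
| $Y_0$ | $-2$ | $-4$ | $-16$ |
| ray through $(1,0)$ | $0$ | $-2$ | $-6$ |
| ray through $(1,1)$ | $0$ | $0$ | $-4$ |
| ray through $(2,1)$ | $0$ | $0$ | $-2$ |
| ray through $(1,2)$ | $0$ | $0$ | $-2$ |
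| every other ray | $0$ | $0$ | $0$ |

Filtering by $a$ gives $H(Y_R)\preceq\operatorname{Sym}\mathcal H_R$, where $\mathcal H_R$ is the part of $\mathcal H$ with type in $R$. All zero entries follow from this, (4) and (5).

**Step 2: no marks.** We use the standard valence argument; see [LV]. In $Y_0$, graphs with parallel edges vanish, so contractions never create loops. Thus $Y_0$ is the tensor product of $\Lambda(z)$ with its loop-free part.

In the loop-free part, the span of $1$ and the $y_v$ splits off. In each remaining graph, either $*$ is univalent on an edge, or $*$ has valence at least two. Contracting that edge identifies the graphs of the first kind with those of the second. The remaining complex is therefore the cone of an isomorphism. Hence
$$H(Y_0)=\Lambda(z)\otimes\langle1,y_1,y_2,\dots\rangle .$$
The values of $(\beta-C,\Phi,\Psi)$ are $(-1,-3,-9)$ on $z$ and at least $(-1,-1,-7)$ on $y_v$. This proves the first row.

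**Step 3: the ray through $(1,0)$.** We have $dt=0$. Also $d\sigma$ is a sum of three terms $\pm t^2$, so it is a nonzero multiple of $t^2$. Hence $\operatorname{Sym}(t,\sigma)$ is a subcomplex with homology $\langle1,t\rangle$. On $t$ we have $\Phi=-2$ and $\Psi=-6$.

Apply (F1), and filter the quotient by the number of components. Its homology is then bounded by the symmetric algebra on the homology of the linear part of $d$.

Compute this linear homology by filtering by $a$. On the first page, the only classes with $\Phi<0$ or $\Psi<0$ are the duals of the $T_a$ with $a\ge3$ odd. By Lemma 4, each of them is a boundary for the next differential, which is the linear part of $d_1$. So $\Phi,\Psi\ge0$ on the homology of the quotient. This proves the second row.

**Step 4: the rays through $(1,1)$, $(2,1)$ and $(1,2)$.** Filter $Y_R$ by $a$, and then filter the first page $\operatorname{Sym}\mathcal H_R$ by the sum of the $h$'s. This bounds $H(Y_R)$ by the Chevalley–Eilenberg cohomology of the subalgebra $\mathfrak h_R\subset\mathfrak h$ of classes with type in $R$.

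Let $\mathfrak f\subset\mathfrak h_R$ be the free subalgebra on $G$ given by Lemma 5. Let $P''\subset\mathcal H_R$ be its annihilator. The cohomology of a free graded Lie algebra consists of the constants and the dual of its generators. So (F2) gives
$$H(Y_R)\preceq(\mathbb Q\oplus G^*)\otimes\operatorname{Sym}P'',$$
with $G^*$ graded as the corresponding part of $\mathcal H_R$. By (4), on $G^*$ we have $\Psi\ge-4,-1,-2$ for the three rays respectively.

By (5), a class in $P''$ with $\Psi<0$ is a tree of type $(1,1)$, $(2,1)$ or $(1,2)$. It annihilates $G$, so it has no $\epsilon$-hairs.

- In type $(1,1)$ there is none, since the $x_v$ were removed.
- In type $(2,1)$ there is only $p_1$. It is odd and has $\Psi=-1$.
- In type $(1,2)$ the only candidate is $q_{11}$, which is zero.

This proves the remaining entries. ∎

### Proof of Theorem 1(2) and (3)

Suppose $H_i(B(g,n,n-\ell))\ne0$ with $(g,n)\ne(1,0)$. By (1) and Lemma 3, $H_{i+1}(\overline{\mathcal Q})\ne0$. By (2), $H(Y)$ has a nonzero class with $\deg=i+1$, $\beta=g-1$ and $M\ge m+2$. For this class, Proposition 6 gives
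$$-6\le\Phi\le3(i+1)-2(m+2)=\varphi-1,\qquad c+1\le C\le\beta+2=g+1 .$$
Thus $\varphi\ge-5$ and $c\le g$. This proves part 2.

The inequality $\Psi\ge-30$ says that $k+k_1\le\frac32\Phi+15$. By (2),
$$\rho_{i+1}(\mathcal Q)\le\tfrac32(\varphi-1)+15,\qquad\rho_{i+2}(\mathcal Q)\le\tfrac32(\varphi+2)+15 .$$
For $\varphi\ge-5$, Lemma 3 and (1) give $N_i\le\frac32\varphi+17$. This proves part 3. ∎

## 7. Lower bounds

We now prove Theorem 1(4) by multiplying explicit cycles in $X$.

### Top-degree cycles

Put
$$\Pi=x_1p_2-x_2p_1,\qquad\Theta=x_1q_{23}+x_2q_{31}+x_3q_{12}.$$
These are highest weight vectors for $\Lambda^2V$ and $\Lambda^3V$. Together with $\theta$, they are built from the components of the extremal graphs in [FW].

The map $b$ kills $\theta$, $\Pi$ and $\Theta$, since they have no $\epsilon$-hairs. We have $d\theta=0$, because every contraction creates a doubly marked loop. The element $d\Pi$ lies in $t\cdot\operatorname{Sym}^2V$, which contains no $\Lambda^2V$. The element $d\Theta$ lies in $\operatorname{Sym}^2V\otimes\langle y_1,y_2,\dots\rangle$, which contains no $\Lambda^3V$. Hence all three are $\partial$-cycles.

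### Wheel cycles

The next construction extends the transfer map of [CGP2, Theorem 1.7]. Commutative graph classes are also used to construct weight 11 classes in [PW].

Let $\gamma$ be a graph in $G_{h,0}$ with orientation $o$. Define three kinds of marked graphs, each with a single mark $\mu$.

- For a vertex $v$, obtain $\gamma_v$ by joining $v$ to a new vertex $*$ with a marked edge $e_0$.
- For a flag $f$ at $v$ on an edge $e=vv'$, obtain $\gamma_f$ by subdividing $e$ at $*$. The half toward $v$ is a new edge $e_0$. The half toward $v'$ keeps the name $e$ and is marked.
- For a flag $f$ at $v$, obtain $\gamma^f$ by taking $*=v$ and marking $f$.

Orient the first two by $e_0\wedge o\wedge\mu$, and the third by $o\wedge\mu$. Set
$$\alpha(\gamma)=\sum_v(\operatorname{val}v-2)\,\gamma_v+\sum_f\gamma_f .$$

Contracting $e_0$ in $\gamma_v$ gives $\sum_{f\text{ at }v}\gamma^f$. Contracting $e_0$ in $\gamma_f$ gives $\gamma^f$. Contracting $e$ in $\gamma_f$ gives $-\sum\gamma^{f'}$, summed over the flags $f'$ at $v'$ that do not belong to $e$. So for $f$ at $v$, these contractions contribute $\gamma^f$ to $d\alpha(\gamma)$ with total coefficient
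$$(\operatorname{val}v-2)+1-(\operatorname{val}v-1)=0 .$$

Since $\operatorname{val}-2$ is additive under contraction, for a simple graph $\gamma$ the remaining terms sum to $\sum_{e'}\pm\alpha(\gamma/e')$. Every contraction of a wheel has parallel edges, hence an odd automorphism. Therefore $d\alpha(W_h)=0$.

For odd $h\ge3$, define the $\partial$-cycle
$$A_h=\partial\big(y_1\,\alpha(W_h)\big)=b\big(y_1\,\alpha(W_h)\big).$$
Its part without $\epsilon$-hairs is $\pm x_1\bar\alpha_h$, where
$$\bar\alpha_h=\sum_v(\operatorname{val}v-2)(W_h)_v .$$

Forgetting the hair, and sending graphs that become unstable to zero, is a chain map $G_{h,1}\to G_{h,0}$. Indeed, if the hair sits at a trivalent vertex, the contractions of the two adjacent edges cancel after the hair is forgotten. This map sends $\bar\alpha_h$ to $(2h-2)W_h$. By (H4), $\bar\alpha_h$ is a nonzero class of $\mathcal H$. Its degree $2h$ is even.

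### Products

Our cycles are highest weight vectors with the following gradings.

| Cycle | $\beta$ | $M$ | $\deg$ | $GL(V)$-weight |
|---|---|---|---|---|
| $x_1$ | $0$ | $0$ | $0$ | $(1)$ |
| $\theta$ | $2$ | $0$ | $0$ | $0$ |
| $\Pi$ | $1$ | $1$ | $1$ | $(1,1)$ |
| $\Theta$ | $0$ | $2$ | $2$ | $(1,1,1)$ |
| $A_h$ | $h$ | $3h-2$ | $2h$ | $(1)$ |

Let $A=1$ if $c=0$, let $A=A_{c+2}$ if $c$ is odd, and let $A=A_3A_{c+1}$ otherwise. In each case $A$ has
$$(\beta,M,\deg)=(c+2\nu,\ 3c+4\nu,\ 2c+4\nu).$$

Since $m\equiv g-1\pmod2$, the hypotheses of part 4 allow us to write
$$\varphi-4\nu=2u+\delta,\qquad g-1-c-2\nu=2u'+\delta,$$
with $u,u'\ge0$ and $\delta\in\{0,1\}$. For every $N\ge0$, the product
$$Z_N=x_1^N\,\Theta^u\,\Pi^\delta\,\theta^{u'}A$$
has $\beta=g-1$, $M=m$ and degree $i$. It is therefore a cycle in $\mathcal B_i$.

Take the quotient of $\mathcal B$ by the subcomplex spanned by graphs with $M<m$ or $a>0$. The quotient has differential $d_0$, and its homology is a summand of the free graded-commutative algebra $S\otimes\operatorname{Sym}\mathcal H$. There the class of $Z_N$ is $\Pi^\delta$ times a nonzero polynomial in even generators, so it is nonzero. Hence $[Z_N]\ne0$ in $H_i(\mathcal B)$.

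The class $[Z_N]$ is a highest weight vector of weight $(n-|\lambda|,\lambda)$, where $n$ is its number of legs and $\lambda=(u+\delta,u)$. Thus $V_{(n-|\lambda|,\lambda)}$ occurs in $H_i(n)$ for all large $n$. By stability it already occurs at $n=N_i$. This forces
$$N_i\ge|\lambda|+\lambda_1=3u+2\delta=\lceil\tfrac32\varphi\rceil-6\nu .$$
This proves part 4 and completes the proof of Theorem 1. ∎
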